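# Product expansions in the Grothendieck group of 1-cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pardon conjectured that the class of a projective Calabi–Yau threefold in his Grothendieck group of 1-cycles is an infinite product of equivariant local curve series with integer exponents. We show that the expansion always exists with rational exponents, but that the conjecture is false: for the quintic threefold, every sufficiently large prime occurs in a denominator. The conjecture becomes true when equivariant local curves are replaced by rigid ones. We also show that, without the nef hypothesis, the Grothendieck group is not generated by local curves, even in virtual dimension zero. The main step is a $p$-adic analysis of stable pairs of prime degree $p$ on a local curve.

## 1. Introduction

Pardon [P] showed that curve counting problems on threefolds with nef anti-canonical bundle are polynomials in problems on local curves, and deduced the MNOP conjecture for such threefolds. He then asked for the shape of these polynomials. His prediction [P, Conjecture 1.4] is a product expansion modelled on the one found by Ionel–Parker [IP] in almost complex geometry. Here we settle this conjecture. We also show that his generation theorem fails once curves of negative chern number are allowed.

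These results are more modest than those of [P]. They concern the structure of the Grothendieck group, and they prove no new case of the MNOP conjecture.

### 1.1 Product expansions

Let $R$ be the part of $H^*_c(\mathcal Z_{\mathrm{sF}}/\mathrm{Cpx}_3)$ of virtual dimension zero and chern number zero (see Section 2.1). Let $x_{g,m}\in R_{\mathbb Q}$ be the equivariant local curve element of genus $g$ and degree $m$. For a projective Calabi–Yau threefold $X$, put
$$[X]=\sum_{\beta\in H_2(X)}(X,1_\beta)\,t^\beta,\qquad f_g(t)=\sum_{m\ge0}x_{g,m}t^m .$$
The conjecture states that
$$[X]=\prod_{\beta\ne0}\prod_{g\ge0}f_g(t^\beta)^{e_{\beta,g}}\tag{1.1}$$
for unique *integers* $e_{\beta,g}$.

**Theorem 1.1.** *Let $X$ be a projective Calabi–Yau threefold.*

1. *The expansion (1.1) holds for unique rational numbers $e_{\beta,g}$. For each $\beta$, only finitely many are nonzero.*
2. *There are series $r_g(t)\in R[[t]]$, independent of $X$, whose non-constant coefficients are geometric local curve elements, such that $[X]=\prod_{\beta,g}r_g(t^\beta)^{e'_{\beta,g}}$ for unique integers $e'_{\beta,g}$.*

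### 1.2 Denominators

Write $n_{\beta,g}$ for the Gopakumar–Vafa invariants of $X$, and $v_p$ for the $p$-adic valuation.

**Theorem 1.2.** *Let $\beta$ be a class such that the largest $G$ with $n_{\beta,G}\neq0$ satisfies $G\geq3$. Suppose that $n_{\alpha,g}=0$ whenever $g\ge2$ and $m\alpha=\beta$ for some $m>1$. Put $j=\lfloor (G-1)/2\rfloor$. Then for every sufficiently large prime $p$,*
$$v_p(e_{p\beta,h})=-(pj+1-G)<0,\qquad\text{where }h=1+p(G-1)+j\binom p2 .$$

The second hypothesis is vacuous when $\beta$ is primitive. The argument says nothing when $G=2$.

**Corollary 1.3.** *The integrality in [P, Conjecture 1.4] fails for the quintic threefold. For all large primes $p$, the exponent in degree $5p$ and genus $p^2+4p+1$ has $p$-adic valuation $5-2p$.*

*Proof.* In degree one, only genus zero occurs. In degree five, the top genus is six, and $n_{5,6}=10$ counts plane sections [KKV, LR]. ∎

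The denominators have a geometric source. Every rank two bundle of degree $2g-2$ on a curve of genus $g\geq3$ has a line subbundle $M$ of positive degree. The $p$-fold zero section deforms to the cyclic covers $\{w^p=s\}$ with $s\in H^0(M^p)$. Fiberwise scaling acts on these deformations with weight $p$, so localization divides by a power of $p$. The work lies in showing that nothing cancels this pole.

The closest earlier work is that of Bryan–Pandharipande, who studied integrality for local curves in [BP1] and the failure of rigidity of their multiple covers in [BP2]. The localization formalism we use is standard [GP, O, Mon].

### 1.3 Curves of negative chern number

Let $A\subseteq H^*_c(\mathcal Z/\mathrm{Cpx}_3;\mathbb Q)$ be the subalgebra generated by all the local curve elements ${}_\ell x_{g,m,k}$ of [P, Definition 4.7], with $m\ge1$ and arbitrary $k,\ell\in\mathbb Z$.

**Theorem 1.4.** *For every $j\ge1$, the part of the vector space $H^*_c(\mathcal Z/\mathrm{Cpx}_3;\mathbb Q)/A$ of virtual dimension zero and chern number $-2j$ contains a copy of*
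$$\bigoplus_{g\ge2}\operatorname{im}\bigl(H_{2j}(\mathcal M_g;\mathbb Q)\to H_{2j}(\overline{\mathcal M}_g;\mathbb Q)\bigr).$$

This space is infinite-dimensional, because $\kappa_j\neq0$ on $\mathcal M_g$ for large $g$ [Mi, Mor].

## 2. Background

### 2.1 The Grothendieck group

An element of $H^*_c(\mathcal Z/\mathrm{Cpx}_3)$ is represented by a family of threefolds $Y\to B$ and a compactly supported bivariant class on its relative space of 1-cycles. A class of degree $i$ on cycles of chern number $k$ has virtual dimension $2k-i$. The subscript $\mathrm{sF}$ restricts to cycles whose components all have non-negative chern number.

The product is given by disjoint union. The coproduct $\Delta$ is pullback under addition of cycles, and the ring endomorphism $\rho_d$ is pullback under multiplication by $d$. The element ${}_\ell x_{g,m,k}$ lives on cycles of chern number $mk$ and has virtual dimension $-2\ell$. We write $x_{g,m,k}={}_0x_{g,m,k}$ and $x_{g,m}=x_{g,m,0}$.

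We use four results of [P].

* **(P1)** [Theorem 1.2] We have $R_{\mathbb Q}=\mathbb Q[x_{g,m}]$, where $g\geq 0$ and $m\geq1$. Moreover $R=\mathbb Z[y_{g,m}]$ for any choice of geometric local curve elements $y_{g,m}$.
* **(P2)** [Theorem 7.6] With $x_{g,0}=1$, we have $\Delta x_{g,m}=\sum_{a+b=m}x_{g,a}\otimes x_{g,b}$ and $\rho_dx_{g,m}=x_{g,m/d}$. The latter is zero if $d\nmid m$.
* **(P3)** [Remark 4.1, Proposition 4.8] The value on $x_{g,m,k}$ of a curve enumeration theory of virtual codimension zero is its degree $m$ equivariant count on $\operatorname{Tot}(N)$, with the equivariant parameter set to one. Here $N$ is any rank two bundle of degree $2g-2+k$ on a curve of genus $g$, and the action scales the fibers.
* **(P4)** [Lemmas 5.8 and 6.3, proof of Lemma 6.7] For each $g$, there is a threefold $U_g$ containing a smooth unobstructed curve $C_g$ of genus $g$ and chern number zero with the following property. For every $m\geq 1$, all cycles near $mC_g$ are semi-regular, and hence the cycle space has dimension zero at $mC_g$.

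In (P4), one threefold serves for all $m$, since the generic deformation used in [P] makes all divisor-controlled simple maps regular simultaneously.

### 2.2 Stable pairs

Stable pairs [PT] give a ring homomorphism $\mathrm{PT}:R\to\mathbb Z((q))$. Put $z=-q$ and $\sigma=2-z-z^{-1}$. A series $S=1+\sum_{\gamma\neq 0} S_\gamma t^\gamma$ with coefficients in $\mathbb Q((z))$ factors uniquely as
$$S=\prod_{\gamma,n}(1-z^nt^\gamma)^{-a_{\gamma,n}}.$$
We call $a_\gamma=\sum_na_{\gamma,n}z^n$ its *connected coefficients*.

Let $\Lambda$ be $\mathbb Z$ or $\mathbb Z_{(p)}$. Both rings are closed under binomial coefficients. Therefore, if $a_{\gamma'}\in\Lambda((z))$ in all degrees below that of $\gamma$, then
$$a_\gamma\equiv S_\gamma \pmod{\Lambda((z))}.\tag{2.1}$$

By the MNOP correspondence [P, Theorem 1.7] and Gopakumar–Vafa integrality and finiteness [IP, DIW], the connected coefficients of $\mathrm{PT}[X]$ are the finite sums
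$$a_\gamma=\sum_g n_{\gamma,g}\,\sigma^{g-1}\in\mathbb Z((z)).$$

Put $Z_{g,m}=\mathrm{PT}(x_{g,m})$, and let $\nu_{g,m}$ be the connected coefficients of $\mathrm{PT}(f_g)$. Taking $N$ with no cohomology in (P3) gives $\nu_{g,1}=Z_{g,1}=\sigma^{g-1}$, the contribution of an isolated smooth curve [PT, Section 4].

### 2.3 Maximal subbundles

Let $C$ have genus $g\geq2$, and put $j=\lfloor (g-1)/2\rfloor$.

**Lemma 2.1.** *There is a rank two bundle $N$ with $\det N=K_C$ whose line subbundles have maximal degree exactly $j$. The Quot scheme $Q$ of line subbundles of degree $j$ is smooth and projective of dimension $g-1-2j$, with tangent space $H^0(K_CM^{-2})$ at $M$.*

*Proof.* By Laumon [L], there are bundles of any rank and degree with no nonzero nilpotent Higgs field. After twisting by a line bundle of degree zero, we may take such an $N$ with determinant $K_C$.

For a line subbundle $M\subset N$, a section of $M^2=\operatorname{Hom}(N/M,M\otimes K_C)$ defines a nilpotent Higgs field. Hence $H^0(M^2)=0$. This forces $2\deg M\le g-1$, and by Serre duality it gives $H^1(K_CM^{-2})=0$.

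By Nagata [N], some $M$ satisfies $\deg N-2\deg M\le g$. So the maximal degree is $j$. Subsheaves of maximal degree are saturated, and $\operatorname{Hom}(M,N/M)=K_CM^{-2}$. The remaining claims follow from the deformation theory of the Quot scheme. ∎

## 3. Product expansions

**Lemma 3.1.** *Suppose that $u_{g,m}$ are free generators of $R_{\mathbb Q}$ satisfying the formulas in (P2). Put $u_g(t)=\sum_{m\geq0} u_{g,m}t^m$. Then $[X]=\prod u_g(t^\beta)^{c_{\beta,g}}$ for unique rational $c_{\beta,g}$, and $c_{\beta,g}$ is the coefficient of the monomial $u_{g,1}$ in $(X,1_\beta)$.*

*Proof.* Write $\log u_g(t)=\sum_m\pi_{g,m}t^m$. The $\pi_{g,m}$ are primitive and freely generate $R_{\mathbb Q}$, so they span its space of primitive elements. They satisfy $\rho_d\pi_{g,m}=\pi_{g,m/d}$.

The definitions of $\Delta$ and $\rho_d$ give
$$\Delta(X,1_\beta)=\sum_{\beta'+\beta''=\beta}(X,1_{\beta'})\otimes(X,1_{\beta''}),\qquad \rho_d(X,1_\beta)=\sum_{d\alpha=\beta}(X,1_{\alpha}).$$
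By the first identity, the coefficients of $\log[X]$ are primitive. Thus
$$\log[X]=\sum c_{\beta,g,m}\,\pi_{g,m}t^\beta .$$
By the second, $\rho_m$ acts on $[X]$, and hence on $\log[X]$, as the substitution $t^\beta\mapsto t^{m\beta}$. Comparing coefficients of $\pi_{g,1}$ gives
$$\sum_\beta c_{\beta,g,m}t^\beta=\sum_\beta c_{\beta,g,1}t^{m\beta}.$$
Therefore $\log[X]=\sum c_{\beta,g,1}\log u_g(t^\beta)$, which proves existence.

In any such product, the coefficient of the monomial $u_{g,1}$ is $\sum_\beta c_{\beta,g}t^\beta$. This proves uniqueness and the last assertion. ∎

*Proof of Theorem 1.1.* For (1), apply Lemma 3.1 to the $x_{g,m}$. Finiteness holds because $(X,1_\beta)$ is a polynomial.

For (2), take $C_g\subset U_g$ as in (P4). The point $mC_g$ is isolated in the cycle space, so its characteristic function defines a geometric local curve element $y_{g,m}$. A cycle can be a summand of $mC_g$ only if it is a multiple of $C_g$. Hence the $y_{g,m}$ satisfy the formulas in (P2). Apply Lemma 3.1 with $r_g(t)=\sum y_{g,m}t^m$. The exponents are coefficients of elements of $R=\mathbb Z[y_{g,m}]$, so they are integers. ∎

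## 4. Local curves in prime degree

### 4.1 Genus zero and one

**Lemma 4.1.** *For $g\le1$ and all $m\geq 1$, we have $\nu_{g,m}\in\mathbb Z[[z]]$.*

*Proof.* Take $N=\mathcal O(-1)^{\oplus2}$ if $g=0$, and $N=L\oplus L^{-1}$ with $L$ non-torsion of degree zero if $g=1$. No positive power of either summand has a nonzero section, so the zero section is the only compact irreducible curve. The moduli spaces of pairs are therefore proper, and the coefficients of $Z_{g,m}$ are integers.

The pushforward to $C$ of the sheaf $F$ of a stable pair is generically generated by line bundles of non-negative degree, namely the summands of $\operatorname{Sym}^\bullet N^\vee$. Hence $\chi(F)\ge0$, and $Z_{g,m}\in\mathbb Z[[z]]$. The same then holds for the connected coefficients. ∎

### 4.2 Fixed loci

Now let $g\ge2$, take $N$ as in Lemma 2.1, and write $K=K_C$. Let $\tau$ be the character with which $T=\mathbb C^\times$ acts on $N$. By (P3) and virtual localization [GP],
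$$Z_{g,m}=\sum_nq^n\int_{[P_n(\operatorname{Tot}N,\,m)^T]^{\mathrm{vir}}}\frac1{e(N^{\mathrm{vir}})}.\tag{4.1}$$
The fixed loci are projective schemes, so their virtual classes are integral.

For a $T$-fixed pair $(F,s)$, the pushforward of $F$ to $C$ is a graded vector bundle
$$V=\bigoplus_{i=0}^{b}V_i\,\tau^{-i},\qquad V_b\ne0 .$$
Its generic fiber is a graded quotient, of length $m$, of a polynomial ring in two variables. Thus $V_0$ is a line bundle, every $V_i$ is nonzero, and $b\le m-1$. We call $b$ the *height*. It is locally constant on the fixed locus.

The virtual tangent class is $\chi(\mathcal O,F)+\chi(F,\mathcal O)-\chi(F,F)$. Filter $F$ by weight and use the Koszul resolution of the zero section. The result, valid in families over the fixed locus, is $T^{\mathrm{vir}}=R\Gamma(C,\mathcal T)$, where
$$\mathcal T=V+V^\vee K\tau^2-VV^\vee(1-N\tau+K\tau^2).\tag{4.2}$$

**Lemma 4.2.** *Let $p$ be an odd prime. A fixed component of height $b\le p-2$ contributes an element of $\mathbb Z_{(p)}$ to (4.1).*

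*Proof.* For a $K$-theory class $E$ and an integer $w\neq0$, set the equivariant parameter to one. Then
$$e(E\tau^w)=w^{\operatorname{rk}E}\sum_i c_i(E)\,w^{-i}.$$
If $p\nmid w$, this class and its inverse are $p$-integral.

The weights in (4.2) lie between $-b$ and $b+2$. So a nonzero weight divisible by $p$ occurs only when $b=p-2$, and that weight is $p$. The weight $p$ part of $\mathcal T$ is then
$$V_b^\vee K-V_0V_b^\vee K=-(V_0/s\mathcal O)\otimes V_b^\vee\otimes K .$$
The section $s$ of $V_0$ is nonzero on each fiber, so $V_0/s\mathcal O$ is flat with finite support over the fixed locus. Hence the weight $p$ part of $T^{\mathrm{vir}}$ is minus the class of a vector bundle. It contributes the Euler class of that bundle to the *numerator* of (4.1), and this Euler class is integral. ∎

Let $L_{g,p}\in\mathbb Q((z))$ be the contribution to $Z_{g,p}$ of the components of height $p-1$. Lemma 4.2 and (2.1) give the following.

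**Corollary 4.3.** *For $g\geq 2$ and $p$ an odd prime, $\nu_{g,m}\in\mathbb Z_{(p)}((z))$ for all $m<p$, and $\nu_{g,p}\equiv L_{g,p}\pmod{\mathbb Z_{(p)}((z))}$.*

### 4.3 The leading term

**Proposition 4.4.** *Fix $g\geq2$, and put*
$$j=\Bigl\lfloor \frac{g-1}2\Bigr\rfloor,\qquad n(g,p)=p(1-g)-j\binom p2 .$$
*The series $L_{g,p}$ has no term of order less than $n(g,p)$. For all sufficiently large $p$, its coefficient of $z^{n(g,p)}$ has $p$-adic valuation $-(pj+1-g)$.*

*Proof.* We first identify the fixed locus. In degree $p$ and height $p-1$, each $V_i$ has rank one. The scheme-theoretic support $C'$ of the pair is therefore the $p$-fold zero section in $\operatorname{Tot}(M)$, for a line subbundle $M\subset N$. Since $\mathcal O_{C'}=\bigoplus_{i=0}^{p-1}M^{-i}$,
$$\chi(F)\ \ge\ \chi(\mathcal O_{C'})=p(1-g)-\binom p2\deg M\ \ge\ n(g,p).$$
Equality holds throughout exactly when $F=\mathcal O_{C'}$ and $M\in Q$. This proves the first claim. It also shows that $Q$ maps bijectively to the locus $Q'$ of fixed pairs of height $p-1$ with $\chi=n(g,p)$.

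Put $u=M\tau$ and $v=KM^{-1}\tau$. Then $V=\sum_{i=0}^{p-1}u^{-i}$, and the last factor in (4.2) is $(1-u)(1-v)$. Using $V^\vee(1-u)=1-u^p$, we get
$$\mathcal T=\sum_{r=1}^pu^r+vV=\sum_{r=1}^p\bigl(M^r\tau^r+KM^{-r}\tau^{2-r}\bigr).\tag{4.3}$$

The curve $C'$ is a local complete intersection, and the tangent space to the moduli space at $\mathcal O_{C'}$ is the space of sections of its normal bundle. The pushforward of that bundle to $C$ has a filtration with the line bundles in (4.3) as its quotients. Its weight zero part is $KM^{-2}$. So the tangent spaces of $Q'$ have dimension $\dim Q$. It follows that $Q'$ is smooth and that $Q\to Q'$ is an isomorphism. Since $\dim Q$ is also the virtual dimension, the virtual class is $[Q]$.

We now evaluate the integral. Let $\mathcal M\subset N$ be the universal subbundle on $Q\times C$, and let $W_r$ be the derived pushforward of $\mathcal M^r$ to $Q$. It has rank $w_r=rj+1-g$. By Serre duality, the pushforward of $K\mathcal M^{-r}$ is $-W_r^\vee$. Up to sign, the desired coefficient is
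$$I=\int_Q\frac{\prod_{r\ne2}e(W_r^\vee\tau^{2-r})}{\prod_{r}e(W_r\tau^r)},\qquad 1\le r\le p .$$
The degree zero term of the integrand is
$$J=\frac{\prod_{r\neq2}(2-r)^{w_r}}{\prod_r r^{w_r}},\qquad v_p(J)=-w_p=-(pj+1-g).$$
It remains to show that $I/J$ is a $p$-adic unit for large $p$.

If $g$ is odd, then $Q$ is finite and non-empty, and $I/J=\#Q$ does not depend on $p$. This proves the claim in that case.

If $g$ is even, then $Q$ is a curve. Put $a=\int_{Q\times C}c_1(\mathcal M)^2$. Since $N$ is pulled back from $C$,
$$0=c_2(N)=c_1(\mathcal M)\bigl(c_1(K)-c_1(\mathcal M)\bigr).$$
Hence $a=(2g-2)\deg\mathcal M|_{Q\times c}$ for any $c\in C$. The bundle $\mathcal M|_{Q\times c}$ is the pullback of $\mathcal O(-1)$ under the map $Q\to\mathbb P(N_c)$. This map is non-constant on each component of $Q$ for general $c$, so $a\neq0$.

Grothendieck–Riemann–Roch gives $\deg W_r=\binom r2a$. Therefore
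$$\frac IJ=-\sum_{r\ne2}\frac{\deg W_r}{2-r}-\sum_r\frac{\deg W_r}r=-\frac a2\Bigl(1-2\sum_{r=3}^p\frac{r-1}{r-2}\Bigr)=-\frac a2\Bigl(5-2p-2\sum_{i=1}^{p-2}\frac1i\Bigr).$$
Since $\sum_{i=1}^{p-1}1/i\equiv0\pmod p$, we have $\sum_{i=1}^{p-2}1/i\equiv1$. So $I/J\equiv-3a/2\pmod p$, which is nonzero for large $p$. ∎

## 5. Denominators

*Proof of Theorem 1.2.* Apply $\mathrm{PT}$ to (1.1) and take connected coefficients. This gives
$$a_\gamma=\sum_{m\alpha=\gamma}\sum_ge_{\alpha,g}\,\nu_{g,m}.\tag{5.1}$$
The terms with $m=1$ add up to $E_\gamma=\sum_ge_{\gamma,g}\sigma^{g-1}$. This is a finite sum, and $\sigma^{g-1}\in\pm z^{1-g}(1+z\mathbb Z[[z]])$. So the $e_{\gamma,g}$ are recovered from the coefficients of $E_\gamma$ by an integral triangular system with diagonal entries $\pm1$.

*The class $\beta$ and its divisors.* Let $D$ be the finite set of classes $\alpha$ with $m\alpha=\beta$ for some $m>1$. By hypothesis, $a_\alpha\in\mathbb Z[[z]]$ for $\alpha\in D$. Induction on degree, using (5.1) and Lemma 4.1, gives $E_\alpha\in\mathbb Z[[z]]$. Thus for $\alpha\in D$, the $e_{\alpha,g}$ are integers and vanish for $g\geq2$.

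The same argument gives $E_\beta\equiv a_\beta\pmod{\mathbb Z[[z]]}$. So the $e_{\beta,g}$ are integers, and $e_{\beta,g}=n_{\beta,g}$ for $g\ge2$.

*Their multiples by $p$.* Let $p$ be an odd prime larger than both the degree of $\beta$ (with respect to an ample divisor) and the order of the torsion subgroup of $H_2(X)$. Let $\alpha\in D\cup\{\beta\}$, and suppose $m'\gamma=p\alpha$.

* If $p\mid m'$, then $(m'/p)\gamma=\alpha$.
* If $p\nmid m'$, then Bézout's identity shows that $\gamma=p\alpha'$ for a unique $\alpha'$, and $m'\alpha'=\alpha$.

Hence (5.1) becomes
$$a_{p\alpha}=\sum_{m\alpha'=\alpha}\sum_g\bigl(e_{p\alpha',g}\,\nu_{g,m}+e_{\alpha',g}\,\nu_{g,pm}\bigr),\tag{5.2}$$
and every $m$ occurring here is less than $p$.

By Lemma 4.1 and Corollary 4.3, each $\nu_{g,m}$ in (5.2) is $p$-integral. For $\alpha'\in D$, the term $e_{\alpha',g}\nu_{g,pm}$ is integral, since only $g\le1$ occurs. By induction on degree, $e_{p\alpha,g}\in\mathbb Z_{(p)}$ for all $\alpha\in D$ and all $g$.

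*The class $p\beta$.* Taking $\alpha=\beta$ in (5.2) and using Corollary 4.3, we obtain
$$E_{p\beta}\equiv-\sum_{g=2}^Gn_{\beta,g}\,L_{g,p}\pmod{\mathbb Z_{(p)}((z))}.$$
The number $n(g,p)$ is strictly decreasing in $g$. By Proposition 4.4, the right side has no terms of order below $n(G,p)$. For large $p$, its coefficient in order $n(G,p)$ has valuation $-(pj+1-G)$, which is negative because $j\ge1$.

Put $h=1-n(G,p)$. By triangularity, $e_{p\beta,g}$ is $p$-integral for $g>h$, and $v_p(e_{p\beta,h})=-(pj+1-G)$. ∎

## 6. Curves of negative chern number

Multiplying a cycle of negative chern number by $d>1$ lowers its expected dimension. This lets us convert an insertion of positive degree into a theory of virtual codimension zero.

### 6.1 Theories from multiples of cycles

Fix $h\ge0$, $k<0$ and $d\geq1$. Let $\eta$ be a class of degree $2(d-1)|k|$ on the relative spaces of connected stable maps of genus $h$ and chern number $k$, compatible with pullback of families. Push forward $\eta\cap[\overline{\mathcal M}_h]^{\mathrm{vir}}$ along the proper map that sends a stable map to $d$ times its cycle.

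The result has degree $2dk$ and lives on cycles of chern number $dk$. It is therefore a theory of virtual codimension zero, which we denote by $\Phi(h,k,d;\eta)$. It has two vanishing properties.

* It vanishes on a product of two or more generators of $A$, because the image of a connected curve is connected.
* It vanishes on any family of local curves of genus greater than $h$, because such a family receives no non-constant stable map of genus $h$.

Fix $j\ge1$. For $d\mid 2j$ with $k=-2j/d$, and for $\xi\in H^{2j}(\overline{\mathcal M}_g;\mathbb Q)$ with $g\geq 2$, put
$$\Psi_{h,d}=\Phi\bigl(h,k,d;(\pi_*\mathrm{ev}^*c_1^2)^{(d-1)|k|}\bigr),\qquad\Theta_\xi=\Phi(g,-j,2;\xi).$$
Here $\pi$ is the universal curve, and $c_1$ is the first Chern class of the vertical tangent bundle of the target.

**Lemma 6.1.** *Consider the elements $x_{h',m,k'}$ with $mk'=-2j$.*

1. *$\Psi_{h,d}(x_{h',m,k'})=0$ unless $h'\le h$ and $d\mid m$. It is nonzero when $(h',m)=(h,d)$.*
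2. *$\Theta_\xi(x_{h',m,k'})=0$ when $h'\ge g$.*

*Proof.* The vanishing in (1) is clear from the definition. When $(h',m)=(h,d)$, the relevant stable maps are the sections of $N$, and $\chi(N)=k$. With the equivariant parameter set to one, the class $\pi_*\mathrm{ev}^*c_1^2$ restricts to $4k$ at the zero section, and the virtual Euler class is $1$. By (P3), the value is $(4k)^{(d-1)|k|}\neq0$.

For (2), only $h'=g$ needs an argument. A non-constant genus $g$ stable map to a local curve over $C$ of genus $g\geq2$ has domain $C$. So the map to $\overline{\mathcal M}_g$ is constant, and $\xi$ pulls back to zero. ∎

### 6.2 Families of local curves

Fix $g\geq2$, and let $B_g$ be the universal curve over the moduli space of smooth genus $g$ curves with level three structure. It is a complex manifold carrying a family $\pi:\mathcal C\to B_g$ with a section $S$. The map $H_*(B_g;\mathbb Q)\to H_*(\mathcal M_g;\mathbb Q)$ is surjective, by transfer.

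Put $N=\mathcal O\oplus\mathcal O((2g-2-j)S)$. The zero sections of the family $\operatorname{Tot}(N)\to B_g$ have chern number $-j$.

**Lemma 6.2.** *There is a linear map $a\mapsto\gamma_a$ from $H_{2j}(B_g;\mathbb Q)$ to classes of virtual dimension zero and chern number $-2j$, represented on a family of local curves of genus $g$, such that $\Theta_\xi(\gamma_a)=\langle\xi,a\rangle$.*

*Proof.* For $r=1,2$, let $W_r=\pi_*(\operatorname{Sym}^rN\otimes\mathcal O(nS))$, with $n$ large enough that these are vector bundles compatible with base change. Give $W_r$ weight $r$, and let $w$ be the rank of $W=W_1\oplus W_2$.

A cycle of degree two in $\operatorname{Tot}(N)$ has fiberwise power sums in $H^0(N)$ and $H^0(\operatorname{Sym}^2N)$. They define an equivariant map from the relative space of degree two cycles to $W$. This map vanishes only at twice the zero section.

Pass to the Borel construction over $B_g\times\mathbb{CP}^{w+j}$. The pullback $\theta$ of the Thom class of $W$ has support proper over the base. Let $\gamma_a$ be the product of $2^{-\operatorname{rk}W_2}\theta$ with the homology class $a\times[\mathbb{CP}^{w+j}]$ of the base. It is a compactly supported bivariant class of degree
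$$2w-2j-2(w+j)=-4j,$$
so its virtual dimension is zero.

The stable maps that contribute to $\Theta_\xi(\gamma_a)$ are the sections of $N$. On them, $\xi$ is pulled back from $B_g$, and it has top degree on $a$. The remaining factor can therefore be computed over a single point of $B_g$.

Let $H$ denote the equivariant parameter, that is, the hyperplane class. Localization gives
$$2^{-\operatorname{rk}W_2}\,\frac{e(W)}{e(R\Gamma(N)\tau)}=H^{w}\cdot H^{j},$$
whose integral over $\mathbb{CP}^{w+j}$ is one. ∎

*Proof of Theorem 1.4.* For each $g\geq 2$, choose a subspace of $H_{2j}(B_g;\mathbb Q)$ that maps isomorphically onto the image of $H_{2j}(\mathcal M_g;\mathbb Q)$ in $H_{2j}(\overline{\mathcal M}_g;\mathbb Q)$. Suppose that a finite sum $\gamma=\sum_g\gamma_{a_g}$ lies in $A$, where the $a_g$ belong to these subspaces and are not all zero. Let $g$ be minimal with $a_g\ne0$.

The generators of $A$ are homogeneous for both gradings. Hence
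$$\gamma=\sum_{h,\ mk=-2j}c_{h,m}\,x_{h,m,k}+(\text{products of two or more generators}).$$

Suppose some $c_{h,m}$ with $h<g$ is nonzero. Choose such an $h$ minimal, and then $m$ maximal. Lemma 6.1(1) gives $\Psi_{h,m}(\gamma)\neq0$. This is impossible, because $\gamma$ is represented on local curves of genus at least $g$.

So only $h\geq g$ occurs, and Lemma 6.1(2) gives $\Theta_\xi(\gamma)=0$ for every $\xi\in H^{2j}(\overline{\mathcal M}_g;\mathbb Q)$. On the other hand, $\Theta_\xi(\gamma)=\langle\xi,a_g\rangle$ by Lemma 6.2. Thus $a_g$ has zero image in $H_{2j}(\overline{\mathcal M}_g;\mathbb Q)$, a contradiction. ∎
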